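# Coexistence of a paramagnetic gas and a quasi-ordered dense phase in a two-dimensional spin fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard disks that carry XY spins and attract each other only through a ferromagnetic pair coupling. Simulations and mean-field approximations predict that such a spin fluid separates into a gas and a magnetized dense phase. We prove this prediction at almost every sufficiently low reduced temperature, for couplings whose range is finite but large compared with the disk diameter. We also determine the magnetic nature of the coexisting phases. Spin correlations decay exponentially in the gas. In the dense phase they lie between two power laws, so that condensation brings about quasi-long-range order of the Berezinskii–Kosterlitz–Thouless type. The proof uses neither reflection positivity nor a cluster expansion for the dense phase. It rests on a generalized Hölder inequality, which controls partition functions in domains of any shape, and on a continuation from the Curie–Weiss limit.

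## I. Introduction

In a spin fluid, mobile particles carry spins whose coupling decreases with distance. Aligned neighbours then attract each other, and magnetism alone may condense the fluid. This effect was first studied in three dimensions [1,2]. In the plane, Casiulis, Tarzia, Cugliandolo and Dauchot [3] observed such a ferromagnetism-induced phase separation in simulations of soft particles with XY spins. They recovered it, for hard and soft disks, within several mean-field approximations.

The magnetic nature of the dense phase is delicate in two dimensions. Reference [3] concluded from finite-size data that the Berezinskii–Kosterlitz–Thouless (BKT) scenario fails in its model. With a different repulsion, Bissinger and Fuchs [4] found a BKT transition that is not accompanied by phase separation. Gruber, Tamura and Zagrebnov [5] obtained a power-law lower bound on the correlations of a hard-core spin fluid at low temperature and high density, a result that does not address coexistence.

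A density jump has been proved for mean-field ferrofluids [6] and, by reflection positivity, for diluted lattice $O(n)$ models [7]. For hard cores with an attractive tail, it is known in the limit of infinite range [8]. Finite-range results in the continuum concern models with four-body forces [9], discrete Potts spins [10], or saturated interactions [11]. He, Jauslin, Lebowitz and Peled [12] treat a pair potential tied to a fixed grid of boxes, which restores reflection positivity. Two recent preprints obtain transitions for specially constructed radial potentials in three dimensions [13]. None of these results covers the spin fluid, whose dense phase has massless spin waves on top of a poorly understood hard-disk background.

In this paper, we prove that the phase separation of Ref. [3] occurs at finite range, for a pair interaction that is invariant under translations and rotations. We then show that the gas is paramagnetic and that the dense phase coexisting with it has quasi-long-range order. To our knowledge, both statements are new.

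As in Pirogov–Sinai theory [9,14], we must compare the two phases inside a domain of arbitrary shape, up to a small boundary term. We obtain this comparison from Finner's inequality [15] instead of a convergent expansion. Its entropic counterpart, Shearer's inequality, has been used for order in lattice gases; see, e.g., Ref. [16]. Spin waves are handled by the positivity behind Ginibre's inequalities [17]. The estimates are closed by a forbidden-gap argument, in the spirit of Ref. [18].

Section II defines the model, and Sec. III states the results. Section IV develops a coarse-grained description. Phase separation is proved in Sec. V, and the correlations are estimated in Sec. VI. Section VII concludes.

## II. The model

Disks of diameter $\gamma$ occupy a torus $\mathbb T$ of integer side $L$. They carry spins $\mathbf s_i=(\cos\theta_i,\sin\theta_i)$. With $n=\gamma^{-2}$, two non-overlapping disks have energy $-n^{-1}J(r_{ij})\cos\theta_{ij}$.

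The function $J\ge0$ is bounded, nonincreasing, of finite range, and positive near the origin. We choose units such that $J(3)>0$ and $\int J\,d^2\mathbf r=1$. We fix an integer $\ell$ with $J(r)=0$ for $r\ge\ell$, and take $L\geq10\ell$. The square-well hard-disk model of Ref. [3] is a special case. Its range ratio $f$ is proportional to $\gamma$, and the factor $n^{-1}$ only sets the unit of temperature.

For a region $A$ containing $N_A$ disk centres, let $\chi_A$ be the indicator that these disks do not overlap, and set

$$
d\lambda_A=\sum_{k\ge0}\frac{n^k}{k!}\prod_{i=1}^k d^2\mathbf r_i\frac{d\theta_i}{2\pi},\qquad
S_A=\mu N_A+\frac{\beta}{2n}\sum_{i,j\in A}J(r_{ij})\cos\theta_{ij}. \tag{1}
$$

The terms $i=j$ merely shift the reduced chemical potential $\mu$. The partition function and the reduced pressure are

$$
Z=\int\chi_{\mathbb T}\,e^{S_{\mathbb T}}d\lambda_{\mathbb T},\qquad p_L=\frac{\ln Z}{nL^2},\qquad p=\lim_{L\to\infty}p_L . \tag{2}
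$$

The limit exists by standard arguments [19]. We write $\mathbb P$ and $\langle\cdot\rangle$ for Gibbs probabilities and averages. The density and magnetization of a region of area $|A|$ are

$$
\rho_A=\frac{N_A}{n|A|},\qquad \mathbf M_A=\frac1{n|A|}\sum_{i\in A}\mathbf s_i .
$$

The torus is divided into unit squares $x$, called *blocks*. Distances between blocks are taken in the sup norm. Blocks at distance greater than $\ell$ do not interact.

## III. The two coexisting phases

### A. Curie–Weiss limit

Let $P_0(\mu)$ be the reduced pressure of hard disks of unit diameter, and $f_0(\rho)$ its Legendre transform. Let $\psi(m)=\sup_h[hm-\ln I_0(h)]$, where $I_0$ is the modified Bessel function. The mean-field grand potential at $(\beta_0,\mu_0)$ is

$$
W(\rho,\mathbf M)=f_0(\rho)+\rho\,\psi(|\mathbf M|/\rho)-\mu_0\rho-\frac{\beta_0}2|\mathbf M|^2+p_{\rm mf}, \tag{3}
$$

with $p_{\rm mf}$ chosen so that $\inf W=0$.

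We call $\beta_0$ *regular* if there are $\mu_0$, densities $0<\rho_-<\rho_+$, moduli $M_+>M_-=0$ and $c_0>0$ such that $W$ vanishes at $(\rho,|\mathbf M|)=(\rho_\pm,M_\pm)$ and

$$
W\ge c_0d^2,\qquad d=\min(d_+,d_-),\qquad d_\sigma^2=(\rho-\rho_\sigma)^2+(|\mathbf M|-M_\sigma)^2 . \tag{4}
$$

Although $f_0$ is not known at high density, this condition can be verified (Appendix A).

**Proposition.** *Lebesgue-almost every sufficiently large $\beta_0$ is regular, with $\rho_+\ge1/4$ and $\rho_-\le Ce^{-\beta_0/3}$ for an absolute constant $C$.*

### B. Phase separation

Fix a regular $\beta_0$ and put $\bar\rho=(\rho_-+\rho_+)/2$. From now on, $o(1)$ denotes a quantity that vanishes as $(\gamma,\beta)\to(0,\beta_0)$, **uniformly in $L$** and in all sets and configurations involved. Likewise, $o(n)=n\,o(1)$. Positive constants $c,C$ depend only on $J$ and $\beta_0$.

**Theorem 1.** *There is $\gamma_0>0$ such that the following holds for $0<\gamma\le\gamma_0$ and $|\beta-\beta_0|\le\gamma_0$.*

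1. *The pressure has a corner at some $\mu_c=\mu_0+o(1)$, where the density jumps:*
$$\partial_\mu p(\mu_c\pm0)=\rho_\pm+o(1).$$
2. *Let $\mu_L$ be the chemical potential at which $\langle\rho_{\mathbb T}\rangle=\bar\rho$. Then $\mu_L\to\mu_c$. At $\mu_L$ there are disjoint translation-invariant events $\Omega^\pm$, depending only on the positions, such that*
$$\mathbb P(\Omega^\pm)=\tfrac12+o(1),\qquad \mathbb P(\Omega^+\cup\Omega^-)\ge1-e^{-cnL},$$
$$\big\langle(\rho_x-\rho_\pm)^2+(|\mathbf M_x|-M_\pm)^2\,\big|\,\Omega^\pm\big\rangle=o(1).$$

The canonical free energy is therefore affine between the two coexisting densities, which is the thermodynamic statement of phase separation. For each small $\gamma$, this holds on an interval of temperatures.

### C. Magnetization properties

At $\mu=\mu_L$, let $G^\pm_L(x)=\langle\mathbf M_0\cdot\mathbf M_x\,|\,\Omega^\pm\rangle$.

**Theorem 2.** *Let $\beta_0$ be given by the Proposition and be large enough, depending on $J$. Then, for $\gamma_0$ small enough and every $x\neq0$,*

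$$
0\le G_L^-(x)\le Cn\,e^{-c|x|}, \tag{5}
$$

$$
\frac{c}{n|x|}\le\liminf_{L\to\infty}G_L^+(x)\le\limsup_{L\to\infty}G^+_L(x)\le C|x|^{-c/n}. \tag{6}
$$

At the same temperature and chemical potential, the gas thus has a finite magnetic susceptibility and the dense phase an infinite one.

## IV. Coarse-grained description

### A. Cells and labels

Divide each block into *cells* $\alpha$ of side $a=1/\lceil\gamma^{-1/2}\rceil$, so that $a\to0$ and $na^2\to\infty$. The hard cores keep $\rho_\alpha$ and $\mathbf M_\alpha$ bounded. We write $d_\sigma(\alpha)$ and $d(\alpha)$ for the distances (4) evaluated in $\alpha$.

Let $J_{\alpha\alpha'}$ be the average of $J$ over $\alpha\times\alpha'$, so that $\sum_{\alpha'}a^2J_{\alpha\alpha'}=1$. Since $J$ is Riemann integrable, any two blocks satisfy

$$
\frac1n\sum_{i\in x,\,j\in y}J(r_{ij})\cos\theta_{ij}
=n\sum_{\alpha\subset x,\,\alpha'\subset y}a^4J_{\alpha\alpha'}\,\mathbf M_\alpha\cdot\mathbf M_{\alpha'}+o(n). \tag{7}
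$$

The integral of $\chi_\alpha e^{na^2(\nu\rho_\alpha+\mathbf h\cdot\mathbf M_\alpha)}$ grows with exponential rate $P_0(\nu+\ln I_0(|\mathbf h|))$ in $na^2$. The Legendre transform of this rate is $f_0(\rho)+\rho\psi(|\mathbf M|/\rho)$. The Gärtner–Ellis and Varadhan upper bounds [20], together with Eq. (4), therefore give, for $\mu=\mu_0+o(1)$,

$$
\int\chi_\alpha\exp\Big\{na^2\Big[\mu\rho_\alpha+\frac\beta2|\mathbf M_\alpha|^2+c_0d(\alpha)^2\Big]\Big\}d\lambda_\alpha\le e^{na^2(p_{\rm mf}+o(1))}. \tag{8}
$$

For a set $B$ of blocks, let $B^{(t)}$ be the set of blocks within distance $t$ of $B$. Define the *excess* of $B$ and the distance of a block to phase $\sigma$ by

$$
\mathcal E(B)=c_0\sum_{\alpha\subset B}a^2d(\alpha)^2+\frac\beta4\sum_{\alpha,\alpha'\subset B}a^4J_{\alpha\alpha'}|\mathbf M_\alpha-\mathbf M_{\alpha'}|^2,
\qquad D_x^\sigma=\sum_{\alpha\subset x}a^2d_\sigma(\alpha)^2 .
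$$

The excess is superadditive and at most $C|B|$. Moreover, $(\rho_x-\rho_\sigma)^2\le D_x^\sigma\le C$.

A block has *label* $\sigma_x=+$ if $\rho_x>\bar\rho$, and $\sigma_x=-$ otherwise. It is *pure* if $|\rho_x-\rho_{\sigma_x}|\le\zeta$, where $\zeta=\min\{\rho_-,(\rho_+-\rho_-)/3\}$. It is *defective* if it is impure or has a nearest neighbour of opposite label. We claim that

$$
D_x^{\sigma_x}\le C\,\mathcal E(x),\qquad \mathcal E(\Gamma^{(1)})\ge c|\Gamma|\quad\text{if all blocks of $\Gamma$ are defective}. \tag{9}
$$

Indeed, any two cells satisfy

$$
M_+\le d_+(\alpha)+|\mathbf M_\alpha-\mathbf M_{\alpha'}|+d_-(\alpha'), \tag{10}
$$

and $J_{\alpha\alpha'}\ge J(3)$ for cells in equal or neighbouring blocks. Let $t$ be the fraction of cells of $x$ with $d_+\le d_-$. Square Eq. (10) and sum over these cells $\alpha$ and the remaining cells $\alpha'$ of $x$. This gives $t(1-t)\le C\mathcal E(x)$, and hence $\min_\sigma D^\sigma_x\le C\mathcal E(x)$. Since $D_x^{-\sigma_x}\ge(\rho_+-\rho_-)^2/4$ and $D_x^{\sigma_x}\le C$, the first bound in (9) follows.

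An impure block then has excess at least $c$. So does a pair of neighbours with opposite labels, by averaging the square of Eq. (10) over the pair. Finally, $\sum_{x\in\Gamma}\mathcal E(x^{(1)})\le9\,\mathcal E(\Gamma^{(1)})$, which proves the second bound.

### B. Cutting and gluing

For a set $A$ of blocks, let $\partial A$ consist of its blocks within distance $\ell$ of $A^c$. For $\alpha\subset A$, put $w_\alpha=\sum_{\alpha'\not\subset A}a^2J_{\alpha\alpha'}$, which vanishes outside $\partial A$. Define

$$
S_A^*=S_A+\frac{\beta n}2\sum_{\alpha\subset A}a^2w_\alpha|\mathbf M_\alpha|^2,\qquad
S_A^\sigma=S_A+\beta n\sum_{\alpha\subset A}a^2w_\alpha\Big(M_\sigma|\mathbf M_\alpha|-\frac{M_\sigma^2}2\Big),
$$

and $Z^\sigma(A)=\int\chi_Ae^{S^\sigma_A}d\lambda_A$. The function $Z^\sigma$ factorizes over sets at distance greater than $\ell$.

Completing squares and using Eq. (7), we have, for disjoint $A$ and $B$,

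$$
S^*_{A\cup B}\le S_A^*+S_B^*+o(n)|B|,\qquad S_A^*\le S_A^\sigma+\frac{\beta n}2\sum_{x\in\partial A}D_x^\sigma . \tag{11}
$$

In the same way, $S_B^*+n\mathcal E(B)$ equals the sum over cells of the exponent in Eq. (8), up to $o(n)|B|$. Dropping the hard-core constraints between cells yields

$$
\int\chi_B\,e^{S_B^*+n\mathcal E(B)}d\lambda_B\le e^{n(p_{\rm mf}+o(1))|B|}. \tag{12}
$$

**Lemma 1.** *Let $\mu=\mu_0+o(1)$, and fix the positions of the disks in $A$. Integrate $\chi_{\mathbb T}e^{S_{\mathbb T}}$ over their spins and over the configurations of $A^c$ whose blocks are all pure with label $\sigma$. The result is at least*

$$
e^{n(p_{\rm mf}-o(1))|A^c|}\int\chi_A\,e^{S_A^\sigma}\prod_{i\in A}\frac{d\theta_i}{2\pi}. \tag{13}
$$

*Proof.* We fill the cells of $A^c$ independently with a trial state. Each receives a fixed number $na^2(\rho_\sigma+o(1))$ of disks, distributed uniformly without overlap and at distance at least $\gamma$ from the cell boundary. Their spins are independent von Mises variables of mean $(M_\sigma/\rho_\sigma)\mathbf e_1$.

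By the existence of the canonical thermodynamic limit [19], the entropy of this state relative to $\lambda_\alpha$ is $na^2[f_0(\rho_\sigma)+\rho_\sigma\psi(M_\sigma/\rho_\sigma)+o(1)]$. (Should $\rho_\sigma$ be the close-packing density, we approach it slowly from below.) Jensen's inequality, Eq. (7) and $W(\rho_\sigma,M_\sigma\mathbf e_1)=0$ now give (13), but with $\mathbf M_\alpha\cdot\mathbf e_1$ in place of $|\mathbf M_\alpha|$ in $S^\sigma_A$.

To restore the modulus, consider, for fields $h_\alpha\ge0$,

$$
\int\exp\Big[S_A+\sum_\alpha h_\alpha\sum_{i\in\alpha}\cos(\theta_i-\vartheta_\alpha)\Big]\prod_i d\theta_i .
$$

Expanding the exponentials in powers of $e^{\pm i\theta_j}$ gives a series in the $e^{\pm i\vartheta_\alpha}$ with nonnegative coefficients. The integral is therefore largest when all $\vartheta_\alpha=0$.

Up to $o(1)$, $|\mathbf M_\alpha|$ is the largest projection of $\mathbf M_\alpha$ on $\lceil1/\gamma\rceil$ equally spaced directions. Summing over these directions in all cells of $\partial A$ costs a factor $e^{o(n)|\partial A|}$. Since $|\partial A|\le C|A^c|$, the lemma follows. ∎

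With $A=\emptyset$, the same trial states give $p_L(\mu_0+t)\ge p_{\rm mf}+t\rho_\sigma-o(1)$ for both signs and any fixed $t$. Equation (12) gives $p_L(\mu_0)\le p_{\rm mf}+o(1)$. By strict convexity of $p_L$, the value $\mu_L$ exists, is unique, and equals $\mu_0+o(1)$.

We set $\mu=\mu_L$ from now on. Equation (12) with $B=\mathbb T$ and Jensen's inequality give

$$
p_L=p_{\rm mf}+o(1),\qquad \langle\mathcal E(\mathbb T)\rangle=o(1)L^2 . \tag{14}
$$

### C. Domains of arbitrary shape

Equation (14) leaves an error proportional to the volume, which would overwhelm the cost of a long interface. The next lemma removes it. Set

$$
F^\sigma(A)=\ln Z^\sigma(A)-np_L|A|,\qquad \mathcal D^\sigma=L^{-2}\sum_xD_x^\sigma .
$$

**Lemma 2.** *If $\mathbb P(\mathcal D^\sigma\le\delta)\ge1/4$, then every set $A$ of blocks satisfies*

$$
|F^\sigma(A)|\le C(\delta+o(1))\,n|\partial A| . \tag{15}
$$

*Proof.* The cases $A=\emptyset$ and $A=\mathbb T$ are trivial. Otherwise, consider the $L^2$ lattice translates $A+v$. They cover every block exactly $|A|$ times.

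Let $\nu(z)$ be the fraction of blocks $x\in A$ with $x+z\notin A$. Then $\nu(z)=\nu(-z)$, and $\nu(z)\le|\partial A|/|A|$ for $|z|\le\ell$. A pair of blocks $x,y$ is cut by the fraction $\nu(y-x)$ of the translates containing $x$. By Eq. (7),

$$
\frac1{|A|}\sum_vS^*_{A+v}-S_{\mathbb T}
=\frac{\beta n}4\sum_{x,y}\nu(y-x)\sum_{\alpha\subset x,\,\alpha'\subset y}a^4J_{\alpha\alpha'}|\mathbf M_\alpha-\mathbf M_{\alpha'}|^2+o(n)L^2\frac{|\partial A|}{|A|}.
$$

The first term on the right is nonnegative. Using the second bound in (11), we obtain, on the event $\mathcal D^\sigma\le\delta$,

$$
\chi_{\mathbb T}e^{S_{\mathbb T}}\le e^{C(\delta+o(1))nL^2|\partial A|/|A|}\prod_v\big(\chi_{A+v}\,e^{S^\sigma_{A+v}}\big)^{1/|A|}.
$$

Finner's inequality [15] concerns functions $g_v\ge0$ on a product space, each depending on a subset of the coordinates. If every coordinate belongs to exactly $k$ of these subsets, then $\int\prod_vg_v^{1/k}\le\prod_v(\int g_v)^{1/k}$, each $g_v$ being integrated over its own coordinates. With $k=|A|$, it gives

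$$
Z/4\le e^{C(\delta+o(1))nL^2|\partial A|/|A|}\,Z^\sigma(A)^{L^2/|A|}.
$$

This is the lower bound on $F^\sigma(A)$, since $\ln4=o(n)$.

For the upper bound, let $A'=\mathbb T\setminus A^{(\ell)}$. Lemma 1 applied to $A\cup A'$, together with Eq. (14), gives

$$
F^\sigma(A)+F^\sigma(A')\le o(n)\,|A^{(\ell)}\setminus A| .
$$

Both $|A^{(\ell)}\setminus A|$ and $|\partial A'|$ are at most $C|\partial A|$. The lower bound on $F^\sigma(A')$ completes the proof. ∎

## V. Contours and phase separation

### A. Cost of an interface

A *pattern* records the label and the purity of every block. A *marking* is a nonempty set $\Gamma$ of blocks together with a sign configuration $\hat\sigma$ on $\mathbb T$, such that any two nearest neighbours with different $\hat\sigma$ both lie in $\Gamma$.

Let $R$ be an integer, fixed below. A marking *occurs* if $\sigma_x=\hat\sigma_x$ on $\Gamma^{(R)}$ and the defective blocks of $\Gamma^{(R)}$ are exactly those of $\Gamma$. For a sign $\eta$, an *$\eta$-erasure* of such a pattern is any pattern that

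- agrees with it on $\{\hat\sigma=\eta\}\setminus\Gamma$;
- is pure with label $\eta$ on $\Gamma$ and on $\Gamma^{(R+1)}\cap\{\hat\sigma=-\eta\}$.

**Lemma 3.** *There are constants $R,\delta_0,\tau>0$ with the following property for $\gamma_0$ small. Suppose that*

$$
\mathbb P(\mathcal D^\sigma\le\delta_0)\ge1/4\quad\text{for both signs }\sigma. \tag{16}
$$

*Let $\mathcal A$ be any set of patterns in which a given marking occurs, and $\mathcal A'$ the set of their $\eta$-erasures. Then*

$$
\mathbb P(\mathcal A)\le e^{-\tau n|\Gamma|}\,\mathbb P(\mathcal A'). \tag{17}
$$

*Proof.* We first choose where to cut, by De Giorgi's slicing argument. Write $R=(j_0+1)\ell$, $B_j=\Gamma^{(j\ell)}$ and $E_j=\mathcal E(B_j)$. On $\mathcal A$,

$$
E_1\ge c_1|\Gamma|,\qquad E_{j_0+1}\le C(2R+1)^2|\Gamma| ,
$$

where $c_1$ comes from Eq. (9). Given $\kappa>0$, choose $j_0$ so that $c_1(1+\kappa)^{j_0}>C(2R+1)^2$. Every configuration in $\mathcal A$ then has an index $j\le j_0$ with $E_{j+1}\le(1+\kappa)E_j$.

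Fix $j$ and put $A_\pm=\{\hat\sigma=\pm\}\setminus B_j$. These sets are at distance greater than $\ell$, since a lattice path between them must meet $\Gamma$. Hence $\partial A_\pm\subset B_{j+1}\setminus B_j$, where the labels equal $\hat\sigma$. By Eqs. (9) and (11),

$$
\sum_\pm\big(S^*_{A_\pm}-S^\pm_{A_\pm}\big)\le Cn(E_{j+1}-E_j)\le C\kappa nE_j .
$$

Choose $\kappa$ so that $C\kappa\le1/2$. This fixes $R$, and gives

$$
S_{\mathbb T}\le S^+_{A_+}+S^-_{A_-}+\big[S^*_{B_j}+nE_j\big]-\tfrac12c_1n|\Gamma|+o(n)|B_j| .
$$

Let $Z^\eta_{\mathcal A}$ be the part of $Z^\eta(A_\eta)$ in which the pattern on $A_\eta$ is the restriction of a pattern of $\mathcal A$. By Eq. (12), the configurations with index $j$ contribute to $Z\,\mathbb P(\mathcal A)$ at most

$$
Z^\eta_{\mathcal A}\;Z^{-\eta}(A_{-\eta})\;e^{n(p_{\rm mf}+o(1))|B_j|-c_1n|\Gamma|/2}.
$$

Next, let $A''=\{\hat\sigma=-\eta\}\setminus\Gamma^{(R+1)}$ and apply Lemma 1 to $A_\eta\cup A''$ with sign $\eta$. The restriction defining $Z^\eta_{\mathcal A}$ involves only positions, so the lemma allows it. All resulting patterns are $\eta$-erasures, because the blocks of $B_j\setminus\Gamma$ were pure. Thus

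$$
Z\,\mathbb P(\mathcal A')\ge Z^\eta_{\mathcal A}\;Z^\eta(A'')\;e^{n(p_{\rm mf}-o(1))(L^2-|A_\eta|-|A''|)}.
$$

By Eq. (14), the ratio of the last two bounds is at most

$$
\exp\Big\{F^{-\eta}(A_{-\eta})-F^\eta(A'')+o(n)|\Gamma|-\tfrac12c_1n|\Gamma|\Big\}.
$$

Both sets have boundary at most $C|\Gamma|$. Choose $\delta_0$ so small that, by Lemma 2, the two $F$ terms total at most $c_1n|\Gamma|/4$. Summing over $j\le j_0$ gives Eq. (17) with $\tau=c_1/8$. ∎

### B. Contours

Assume Eq. (16). Let $\Delta$ be the set of defective blocks, and split $\Delta^{(R)}$ into nearest-neighbour connected components. A component is *small* if it fits in a square of side $L/2$, and *large* otherwise. Its *core* $\Gamma$ is its intersection with $\Delta$, and the component itself is $\Gamma^{(R)}$.

A *wall* is an edge between blocks of opposite labels. Walls meeting at a vertex belong to the same component, so the walls of each component form closed curves.

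For a small component, the walls bound a set $Y$ contained in the bounding rectangle $V$ of the core. On the component, the labels equal $\hat\sigma=\eta(-1)^{\mathbf 1_Y}$ for some sign $\eta$. We call the marking $(\Gamma,\hat\sigma)$ a *contour*. A core with $k$ blocks is connected by steps of length at most $2R+1$. Its diameter is therefore at most $Ck$, and at most $C^k$ possible contours with $|\Gamma|=k$ have a given block in $V$.

Multiply the labels by $(-1)^{\mathbf 1_Y}$ for every contour, and call the result $\sigma^\infty$. Its walls are those of the large components. A large component meets no set $Y$, since it cannot cross the walls of $Y$ and cannot fit inside it. If large components exist, the union of their cores, with $\hat\sigma=\sigma^\infty$, is therefore a marking that occurs.

Each large core has at least $cL$ blocks. A union of total size $k$ thus has at most $k/(cL)$ components, each rooted in at most $L^2$ ways, and there are at most $C^k$ such markings. Lemma 3 gives

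$$
\mathbb P(\text{a large component exists})\le\sum_{k\ge cL}C^ke^{-\tau nk}\le e^{-cnL}. \tag{18}
$$

When there is no large component, $\sigma^\infty$ is constant. We define $\Omega^\pm$ by the value of this constant. On $\Omega^\sigma$, every block outside the rectangles $V$ is pure with label $\sigma$. Lemma 3 also shows that a given block lies in some $V$ with probability at most $e^{-cn}$. Combining this with Eqs. (9) and (14), we get

$$
\langle\mathcal D^\sigma\,\mathbf 1_{\Omega^\sigma}\rangle=o(1). \tag{19}
$$

### C. Continuation from the Curie–Weiss limit

It remains to prove Eq. (16). Consider

$$
\phi_L(\gamma,\beta)=\Big\langle\min_\sigma L^{-2}\sum_x(\rho_x-\rho_\sigma)^2\Big\rangle .
$$

Suppose that $\phi_L\le\delta_1$. By Eq. (9), $D^\sigma_x\le C\mathcal E(x)+C(\rho_x-\rho_\sigma)^2$, whether or not $\sigma=\sigma_x$. Hence $\langle\min_\sigma\mathcal D^\sigma\rangle\le C\delta_1+o(1)$.

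Now $|\rho_{\mathbb T}-\rho_\sigma|\le\sqrt{\mathcal D^\sigma}$ and $\langle\rho_{\mathbb T}\rangle=\bar\rho$. Each sign therefore achieves the minimum with probability $1/2+O(\sqrt{\delta_1})+o(1)$. For a small enough constant $\delta_1$, Markov's inequality gives Eq. (16). Equations (18) and (19) then give $\phi_L=o(1)$.

We can thus choose $\gamma_0$, independently of $L$, so that

$$
\phi_L\le\delta_1\ \Longrightarrow\ \phi_L\le\delta_1/2\qquad\text{on }\ \mathcal U=(0,\gamma_0]\times[\beta_0-\gamma_0,\beta_0+\gamma_0]. \tag{20}
$$

Now fix $L$. Finite-volume averages of continuous functions of the block densities are continuous in $(\gamma,\beta,\mu)$. The mean density is strictly increasing in $\mu$, so $\mu_L$ and $\phi_L$ are continuous on $\mathcal U$. Note that $\phi_L$ does not involve the cells.

As $(\gamma,\beta)\to(0,\beta_0)$ at this fixed $L$, Eq. (14) gives $\langle\mathcal E(\mathbb T)\rangle\to0$. By Eq. (9), there is then no defective block with probability tending to one, and $\phi_L\to0$. Since $\mathcal U$ is connected and $\phi_L$ avoids $(\delta_1/2,\delta_1]$, we conclude that $\phi_L\le\delta_1/2$ throughout $\mathcal U$. Equation (16) therefore holds on $\mathcal U$ for every $L$.

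We can now complete the proof of Theorem 1. Equations (18) and (19), with $\langle\rho_{\mathbb T}\rangle=\bar\rho$, give $\mathbb P(\Omega^\pm)=1/2+o(1)$. The estimates on $\rho_x$ and $\mathbf M_x$ follow from translation invariance and from $(|\mathbf M_x|-M_\sigma)^2\le2D_x^\sigma+C\mathcal E(x)$.

For some $\epsilon=o(1)$, each event $|\rho_{\mathbb T}-\rho_\sigma|\le\epsilon$ has probability at least $1/4$. Hence, for all $t$,

$$
p_L(\mu_L+t)\ge p_L(\mu_L)+t\rho_\sigma-|t|\epsilon-\frac{\ln4}{nL^2}.
$$

At any limit point $\mu_c$ of $\mu_L$, it follows that $\partial_\mu p(\mu_c+0)\ge\rho_+-\epsilon$ and $\partial_\mu p(\mu_c-0)\le\rho_-+\epsilon$. By convexity only one point can have these properties, so $\mu_L\to\mu_c$.

Finally, Eq. (12) and $t\,d-c_0d^2\le Ct^2$ give $p(\mu_0\pm t)\le p_{\rm mf}\pm t\rho_\pm+Ct^2+o(1)$ for fixed $t>0$. Convexity turns these into the matching bounds on the one-sided derivatives. This proves Theorem 1. ∎

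## VI. Magnetic correlations

### A. Comparison with independent contours

**Lemma 4.** *Conditionally on $\Omega^\sigma$, the family of contours is stochastically dominated by a family in which each possible contour is present independently with probability $\pi_\Gamma=e^{-\tau n|\Gamma|}$.*

*Proof.* List the possible contours in order of nonincreasing core diameter. Take one of them, with data $(\Gamma,Y,\eta)$. Let $\mathcal B$ be the event that $\Omega^\sigma$ holds and that each earlier contour is present or absent in a prescribed way. We apply Lemma 3 to the patterns of $\mathcal B$ that contain this contour.

In an $\eta$-erasure, the blocks outside $Y\cup\Gamma$ keep their label, purity and defectiveness. The blocks of $\Gamma^{(R)}$ become or remain non-defective. Every other defective block, old or new, lies in $Y$ at distance greater than $R$ from $\Gamma$. Its $R$-neighbourhood lies in $Y\setminus\Gamma$ and cannot touch a component outside $Y$.

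Apart from removing the chosen contour, the erasure thus creates or destroys only contours of strictly smaller diameter inside $Y$. It does not change $\sigma^\infty$, as one sees at any block outside $V$. All erasures therefore belong to $\mathcal B$, and the contour has probability at most $\pi_\Gamma$ given $\mathcal B$. Revealing the contours in order gives the domination. ∎

For fixed positions, the spins form an XY ferromagnet with couplings $K_{ij}=\beta J(r_{ij})/n$. By Ginibre's inequalities [17], its two-point functions are nonnegative and increase with the couplings.

### B. The gas

Write $e^{K\cos\theta}=e^{-K}[1+(e^{K(1+\cos\theta)}-1)]$, and call a bond open when the second term is chosen, as in Ref. [21]. Given the spins, the bonds are independent and open with probability at most $2K_{ij}$. Given the bonds, distinct clusters can be rotated independently. Hence $\mathbf M_0\cdot\mathbf M_x$ has spin average at most $C$ times the probability that blocks $0$ and $x$ are joined in independent bond percolation with parameters $2K_{ij}$.

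On $\Omega^-$, call the blocks outside the rectangles $V$ the *sea*. Each contains at most $2\rho_-n$ disks. For large $\beta_0$, the Proposition gives

$$
\sum_{j\in\text{sea}}2K_{ij}\le4\beta J(0)(2\ell+1)^2\rho_-\le\tfrac12 .
$$

Consider the open self-avoiding paths from block $z$ to block $z'$ whose intermediate disks lie in the sea. They have at least $|z-z'|/\ell$ steps, so their expected number is at most $Cn\,e^{-2|z-z'|/\xi}$, with $\xi=2\ell/\ln2$.

Now follow any open self-avoiding path from $0$ to $x$. Whenever it enters a rectangle, skip to its last visit to that rectangle. This leaves bond-disjoint paths of the above kind, linked by the rectangles of distinct contours.

Take a union bound over these decompositions and average using Lemma 4. After extracting $e^{-|x|/\xi}$ by the triangle inequality, each contour contributes a factor of at most

$$
Cn\sum_ze^{-|z|/\xi}\sum_{\text{contours}:\ V\ni z}|V|\,e^{\operatorname{diam}V/\xi}\,\pi_\Gamma\le Cn\,e^{-cn}\le\tfrac12 .
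$$

The sum over the number of contours is geometric, which proves Eq. (5).

### C. The dense phase

We use the following result of Dario and Garban (Ref. [22], Theorem 1.1 and the remark following it). There are absolute constants $K_*,q_*,c_*>0$ with this property. Delete each site of $\mathbb Z^2$ independently with probability $q_*$, and consider the nearest-neighbour XY model with coupling $K_*$ on the remaining sites. Its disorder-averaged two-point function, in the infinite-volume limit with free boundary conditions, is at least $c_*/|x|$.

For large $\beta_0$, each pure block with label $+$ contains at least $k=\lfloor n/5\rfloor$ disks. Select $k$ of them in each non-defective block with label $+$. Keep only the couplings between selected disks in nearest-neighbour blocks, and lower them to $K_0=\beta J(3)/n$. This can only decrease correlations.

The selected spins now interact only through their block sums $\boldsymbol\Sigma_y$, which are a priori independent and isotropic. By the central limit theorem,

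$$
\operatorname{Prob}\big(|\boldsymbol\Sigma_y|\ge\sqrt k/2\big)\to e^{-1/4}>\tfrac12 .
$$

Wells' inequality (Appendix B) then allows us to replace the block sums by spins of fixed length $r_*=\sqrt k/4$, again only decreasing correlations. The resulting lattice coupling is $K_0r_*^2\ge\beta J(3)/100$, which exceeds $K_*$ for large $\beta_0$.

Let $g_\Delta(x)$ be the two-point function of the XY model with coupling $K_*$ on all non-defective blocks. If $g_\Delta(x)>0$, then $0$ and $x$ are joined by non-defective blocks and share a label. On $\Omega^+$, this label can be $-$ only if both blocks lie in the set $Y$ of one contour. By Lemma 4, that event has probability at most $e^{-cn|x|}$. Therefore

$$
G_L^+(x)\ge\frac{r_*^2}{n^2}\Big[\langle g_\Delta(x)\,|\,\Omega^+\rangle-e^{-cn|x|}\Big].
$$

By Lemma 4 and Appendix B, $\Delta$ is dominated by independent site percolation of density $q_*$. The function $g_\Delta$ decreases with $\Delta$, and is at least its value in any fixed box with free boundary conditions. Letting $L$ and then this box grow gives

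$$
\liminf_{L\to\infty}\langle g_\Delta(x)\,|\,\Omega^+\rangle\ge c_*/|x| .
$$

For large $n$, this proves the lower bound in Eq. (6).

The upper bound follows from the McBryan–Spencer inequality [23]. For fixed positions and any real numbers $u_i$,

$$
\langle\cos\theta_{ij}\rangle\le\exp\Big[u_j-u_i+\sum_{k<l}K_{kl}\big(\cosh(u_k-u_l)-1\big)\Big].
$$

Take $u(\mathbf r)=\epsilon\,[\ln|x|-\ln\max(1,|\mathbf r|)]_+$. The hard cores bound the sum by $Cn\epsilon^2(1+\ln|x|)$, uniformly in the positions. The choice $\epsilon=c/n$ completes the proof of Theorem 2. ∎

## VII. Conclusion

We have shown that a finite-range ferromagnetic coupling suffices to condense hard disks, and that the density jump coincides with a jump from exponential to algebraic spin correlations. The phase separation predicted in Ref. [3] thus survives fluctuations in two dimensions. Particle mobility does not by itself destroy BKT order, even at coexistence.

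These results have limits. We have not computed $\gamma_0$, and the soft potentials simulated in Ref. [3] are not covered. The Proposition leaves out a null set of temperatures and does not reach the tricritical region. We do not determine the decay exponent, nor whether the dense phase is a liquid or a solid. The proof is insensitive to that distinction.

The proof of Theorem 1 also applies to spinless disks with an attractive tail $-J/n$, whenever $f_0(\rho)-\mu_0\rho-\beta_0\rho^2/2$ has exactly two global minima, with quadratic growth. One replaces $\mathbf M$ by $\rho$, sets $M_\pm=\rho_\pm$, puts $\rho_+-\rho_-$ on the left of Eq. (10), and omits the alignment step of Lemma 1. Under that condition, the transition of Ref. [8] persists at finite range in the plane.

## Appendix A: Minima of the Curie–Weiss potential

We prove the Proposition. Here constants may depend on $\mu_0$, except where stated.

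For sufficiently negative $\mu$, the pressure $P_0$ is analytic, $0<P_0\le e^\mu$, and $\rho_-(\mu):=P_0'(\mu)\in(0,e^\mu]$ [19]. We also use $f_0(\rho)\ge\rho\ln\rho-\rho$ and $\psi(m)\ge m^2$. The function $f_0$ is finite below the close-packing density $2/\sqrt3$ and infinite above it. Set

$$
\Phi=f_0(\rho)-\mu\rho+P_0(\mu)\ge0,\qquad
Q(\rho,m;\mu)=\frac{2[\Phi+\rho\psi(m)]}{\rho^2m^2},\qquad b(\mu)=\inf_{\rho,m>0}Q .
$$

For $\beta_0=b(\mu_0)$ and $m=|\mathbf M|/\rho$, we have $p_{\rm mf}=P_0(\mu_0)$ and

$$
W=\tfrac12\rho^2m^2(Q-\beta_0)\ge0 .
$$

Moreover, $W$ vanishes at $(\rho_-,\mathbf 0)$.

**Location of the infimum.** The choice $\rho=1$, $m^2=2/3$ gives $b\le3|\mu|+C$, with $C$ absolute. If $\rho\le e^{\mu/2}$, then $Q\ge2/\rho\ge2e^{|\mu|/2}$. Otherwise $\Phi\ge\rho(|\mu|/2-1)$, so $Q\ge(|\mu|-2)/(\rho m^2)$.

Hence $b\to\infty$ as $\mu\to-\infty$. For sufficiently negative $\mu$, we also have $Q\ge b+1$ outside the compact set

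$$
\mathcal K=\{\rho m^2\ge1/4,\ \rho\le2/\sqrt3,\ m\le1\}.
$$

By lower semicontinuity, the infimum is attained at some $(\rho_+,m_+)\in\mathcal K$. Thus $\rho_+\ge1/4$, while $\rho_-\le e^{\mu_0}\le Ce^{-\beta_0/3}$ with $C$ absolute.

**Growth outside $\mathcal K$.** Smoothness of $P_0$ and Legendre duality give $\Phi\ge c(\rho-\rho_-)^2$. Therefore

$$
W\ge\frac{\Phi+\rho\psi}{\beta_0+1}\ge c\,d_-^2 .
$$

This bound also covers $\mathbf M=0$.

**Choice of temperature.** On $\mathcal K$, the slope

$$
g=\partial_\mu Q=-\frac{2(\rho-\rho_-)}{\rho^2m^2}
$$

and the second derivative $\partial_\mu^2Q$ are bounded, locally uniformly in $\mu$. So $b$ is locally Lipschitz and semiconcave, and has a second-order Taylor expansion at almost every $\mu$. Lipschitz maps preserve null sets, and the range of $b$ contains a half-line. Almost every large $\beta_0$ therefore equals $b(\mu_0)$ at such a point $\mu_0$.

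**Growth inside $\mathcal K$.** Write $b'=b'(\mu_0)$. For small $|t|$,

$$
Q+gt+Ct^2\ge b(\mu_0+t)\ge\beta_0+b't-Ct^2 .
$$

Taking $t$ to be a small multiple of $b'-g$ gives

$$
W\ge c\,(g-b')^2 . \tag{A1}
$$

For $\rho\in[1/4,2/\sqrt3]$ and $\beta_0>8$, the function $\psi(m)-\beta_0\rho m^2/2$ has a unique nondegenerate minimum at some $m(\rho)>0$, which is smooth and increasing in $\rho$. Indeed, with $m=I_1(h)/I_0(h)$ we have $\psi'(m)=h$. The ratio $m/h=\sum_k2/(h^2+j_k^2)$, where $j_k$ are the positive zeros of the Bessel function of order zero, decreases from $1/2$ to $0$ with negative derivative. Since $W\ge0$ at $m(\rho)$,

$$
W\ge c\,(m-m(\rho))^2 . \tag{A2}
$$

Because $\rho>2\rho_-$, the function $\rho\mapsto g(\rho,m(\rho))$ has a derivative bounded below by a positive constant. Equations (A1) and (A2) at $(\rho_+,m_+)$ show that $m_+=m(\rho_+)$ and that this function equals $b'$ at $\rho_+$. Consequently, on $\mathcal K$,

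$$
|\rho-\rho_+|+|m-m_+|\le C|g-b'|+C|m-m(\rho)|\le C\sqrt W .
$$

This proves Eq. (4) with $M_+=\rho_+m_+$. ∎

## Appendix B: Two comparison inequalities

### 1. Spins of random length

We recall the argument of Wells [24] in the form needed; see also Ref. [22]. Let the spin lengths $r_y$ be a priori independent, bounded, and at least $2r_*$ with probability at least $1/2$. Then every a priori moment of $(r+r_*)^i(r-r_*)^j$ is nonnegative. For odd $j$, the positive part contributes at least $\frac12 3^ir_*^{i+j}$ and the negative part at most $\frac12 2^ir_*^{i+j}$.

Introduce a second system with fixed length $r_*$ and angles $\theta'$. The difference of the two-point functions has the sign of

$$
\int\big(r_0r_x\cos\theta_{0x}-r_*^2\cos\theta'_{0x}\big)\exp\Big[K_0\sum_{\langle yz\rangle}\big(r_yr_z\cos\theta_{yz}+r_*^2\cos\theta'_{yz}\big)\Big].
$$

Expand the exponential and use the identities

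$$
u\cos\theta\pm u'\cos\theta'=\tfrac12(u+u')(\cos\theta\pm\cos\theta')+\tfrac12(u-u')(\cos\theta\mp\cos\theta'),
$$

$$
r_yr_z\pm r_*^2=\tfrac12\big[(r_y+r_*)(r_z\pm r_*)+(r_y-r_*)(r_z\mp r_*)\big].
$$

Each term is a product of the above moments and of an angular integral of factors $\cos\theta_{yz}\pm\cos\theta'_{yz}$. Such integrals are nonnegative [17]. The fixed-length system therefore has the smaller two-point function.

### 2. From contours to sites

We use a sprinkling argument in the spirit of Ref. [25]. Let $X$ be the union of the cores in the independent family of Lemma 4. Let $X'$ be the union of $X$ with an independent site percolation of density $q=q_*/2$. For a set $B$ of blocks,

$$
\operatorname{Prob}(X'=B)=q^{|B|}(1-q)^{L^2-|B|}\,\Psi(B),\qquad \Psi(B)=\mathbb E\big[\mathbf 1_{X\subset B}\,q^{-|X|}\big].
$$

Take $x\notin B$. Every family counted in $\Psi(B\cup\{x\})$ but not in $\Psi(B)$ has a core containing $x$. Removing that contour gives

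$$
\Psi(B\cup\{x\})-\Psi(B)\le\Psi(B\cup\{x\})\sum_{\text{contours}:\ \Gamma\ni x}\frac{\pi_\Gamma}{1-\pi_\Gamma}\,q^{-|\Gamma|}\le\tfrac12\Psi(B\cup\{x\})
$$

for large $n$. Given the state of all other blocks, $x$ therefore belongs to $X'$ with probability at most $2q$. Hence $X'$, and with it $X$, is dominated by site percolation of density $q_*$.
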